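\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Triv}{\mathrm{Triv}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\birth}{\operatorname{birth}}
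\newcommand{\death}{\operatorname{death}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\cc}{\,|\,}
\newcommand{\bl}[1]{\langle #1\rangle}
\newcommand{\sz}[1]{\lVert #1\rVert}
\newcommand{\com}[2]{[\![#1,#2]\!]}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}

\title{On the symmetric group action on rigid disks in a strip of arbitrary width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every width $w$, we write the rational homology of the ordered configuration space $\Conf(n,w)$ of $n$ unit-diameter disks in the infinite strip of width $w$ as an explicit direct sum of induced $S_n$-representations. This was done for $w=2$ by Wawrykow. Our summands do not depend on $w$, and each of them is present for an explicit interval of widths, so the decomposition also describes the maps induced by widening the strip. Over the integers the same representations are the successive quotients of a filtration, which in general does not split. We also prove Alpert's conjecture that the integral homology $H_k\big(\Conf(\bullet,w)\big)$ is a finitely generated FI$_d$-module for $d=1+\lfloor k/(w-1)\rfloor$, and we give a finite presentation of the integral homology as a twisted algebra. Both statements were known for $w=2$ and for rational homology. As applications we find the characters of the homology groups and the exact asymptotics of the Betti numbers.
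\end{abstract}

\maketitle

\section{Introduction}

Place $n$ labeled open disks of diameter $1$ in a horizontal strip of integer width $w$ so that no two of them overlap. Recording the centers identifies the set of such placements with
\[
\Conf(n,w):=\Big\{(x_1,y_1,\dots,x_n,y_n)\in\R^{2n}\ \Big|\ (x_i-x_j)^2+(y_i-y_j)^2\ge1\text{ for }i\ne j,\ \ \tfrac12\le y_i\le w-\tfrac12\Big\}.
\]
The symmetric group $S_n$ permutes the labels. The purpose of this paper is to determine the resulting representations $H_k\big(\Conf(n,w)\big)$ for all $n$, $k$ and $w$. Homology has integer coefficients unless others are shown.

Following work of Baryshnikov, Bubenik and Kahle on hard spheres \cite{BBK}, these spaces were introduced by Alpert, Kahle and MacPherson \cite{AKM}. They found a cellular model $\cell(n,w)$, and they determined the growth in $n$ of the Betti numbers up to a constant factor. If $w\ge n$, then $\Conf(n,w)$ is homotopy equivalent to the configuration space $F_n(\R^2)$ of points in the plane, where the representations are classical \cite{Cohen,LS} and form finitely generated FI-modules \cite{CEF}. In a narrow strip the Betti numbers grow exponentially, and the appropriate replacement for FI is the category FI$_d$ \cite{Ramos}. Alpert conjectured that $H_k\big(\Conf(\bullet,w)\big)$ is a finitely generated FI$_d$-module for $d=1+\lfloor k/(w-1)\rfloor$, and proved this for $w=2$ \cite[Section 1 and Theorem 6.1]{Alpert}. Wawrykow used her result to compute the representations in width $2$.

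To state his theorem, let $\Triv_p$ and $\Alt_p$ be the trivial and alternating representations of $S_p$ on $\Z$, and let $\Std_p\subset\Z^p$ be the lattice of vectors with sum zero. For representations $U$ of $S_p$ and $U'$ of $S_{p'}$ we abbreviate $\Ind_{S_p\times S_{p'}}^{S_{p+p'}}U\boxtimes U'$ to $U\cdot U'$, and we use $\prod$ for iterates of this product.

\begin{thm}[Wawrykow {\cite[Theorem 1.2]{W1}}]\label{widthtwo}
There is an isomorphism of $S_n$-representations
\[
H_k\big(\Conf(n,2);\Q\big)\cong\bigoplus\big(U_{n_1}\cdots U_{n_k}\cdot\Triv_{a_1}\cdots\Triv_{a_{d+1}}\big)\otimes\Q,
\]
where $U_2=\Triv_2$ and $U_p=\ext^2\Std_p$ for $p\ge3$. The sum is over all $n_i\ge2$ and $a_j\ge0$ with $\sum n_i+\sum a_j=n$, and $d$ is the number of $i$ with $n_i=2$.
\end{thm}

Less has been known for $w\ge3$. Alpert and Manin found a $\Z$-basis for homology in every width, made of cycles called wheels and filters, and they computed the persistent homology with respect to $w$ \cite[Theorems B and C]{AM}. Their basis is not permuted by $S_n$, and they proposed the multiplicities of the irreducible representations as a subject for further research. Wawrykow then showed that the \emph{rational} homology is a finitely presented twisted algebra and satisfies Alpert's conjecture \cite[Theorems 1.1 and 1.2]{W2}. This bounds the multiplicities for $n>2k$ from above in terms of those for $n\le2k$.

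We determine the representations in every width. The building block is
\[
W_m:=\Lie_m\otimes\Alt_m\cong H_{m-1}\big(F_m(\R^2)\big),
\]
where $\Lie_m$ is the multilinear part of the free Lie ring on $m$ letters. It has rank $(m-1)!$, and $W_1$ and $W_2$ are trivial. For a representation $U$ of $S_p$ set
\[
U[m]:=\Ind_{S_m\wr S_p}^{S_{mp}}\Big(W_m^{\boxtimes p}\otimes U\otimes\Alt_p^{\otimes(m-1)}\Big),
\]
where $S_p$ permutes the factors of $W_m^{\boxtimes p}$ without signs. For a partition $\lambda$ we write $|\lambda|$ for its sum, $\#\lambda$ for its number of parts, $\min\lambda$ for its least part, and $\lambda^{(a)}$ for the number of parts equal to $a$.

\begin{defn}\label{typedef}
A \emph{shape} is a sequence of partitions $\tau=(\nu_1,\lambda_1,\dots,\nu_t,\lambda_t,\nu_{t+1})$, with $t\ge0$, in which each $\lambda_j$ has at least two parts. The $\nu_j$ may be empty. The \emph{size} of $\tau$ is $\sum|\nu_j|+\sum|\lambda_j|$, and its \emph{degree} is $\sum(|\nu_j|-\#\nu_j)+\sum(|\lambda_j|-2)$. Put
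\[
\birth(\tau):=\max\big\{\text{parts of the }\nu_j,\ \text{numbers }|\lambda_j|-\min\lambda_j\big\},\qquad\death(\tau):=\min_j|\lambda_j|,
\]
with $\max\emptyset=0$ and $\min\emptyset=\infty$. We say that $\tau$ is \emph{alive at $w$} if $\birth(\tau)\le w<\death(\tau)$. A \emph{type} is a shape in which, for every $j\le t$, all parts of $\nu_j$ are at least $\min\lambda_j$.
\end{defn}

To a type $\tau$ of size $n$ we attach the $S_n$-representation
\[
V_\tau:=B_{\nu_1,\lambda_1}\cdots B_{\nu_t,\lambda_t}\cdot A_{\nu_{t+1}},
\]
where, writing $m=\min\lambda$ and $r=\lambda^{(m)}$,
\[
A_\nu:=\prod_{a\ge1}\Triv_{\nu^{(a)}}[a],\qquad
B_{\nu,\lambda}:=\big(\ext^{r-1}\Std_{r+\nu^{(m)}}\big)[m]\cdot\prod_{a>m}\Triv_{\nu^{(a)}}[a]\cdot\Alt_{\lambda^{(a)}}[a].
\]

\begin{thm}\label{mainthm}
Let $n,k\ge0$ and $w\ge1$, and let $\tau$ range over the types of size $n$ and degree $k$ that are alive at $w$.
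\begin{enumerate}
\item If $R=\Q$, or if $R$ is any commutative ring in which $n!$ is invertible, then as representations of $S_n$
\[
H_k\big(\Conf(n,w);R\big)\cong\bigoplus_\tau V_\tau\otimes R.
\]
\item These isomorphisms can be chosen, for all $w$ at once, so that the inclusion of $\Conf(n,w)$ into $\Conf(n,w+1)$ induces the identity on the summands that are still alive at $w+1$, and zero on the others.
\item For every commutative ring $R$, including $\Z$, the $R[S_n]$-module $H_k\big(\Conf(n,w);R\big)$ has a filtration whose successive quotients are the modules $V_\tau\otimes R$, one for each $\tau$.
\end{enumerate}
\end{thm}

The filtration cannot be replaced by a direct sum: statement (1) is false over $\Z$ in every width (Remark \ref{nonsplit}). The extensions are nevertheless determined by a finite presentation of the integral homology as a twisted algebra (Theorem \ref{presentation}). Such a presentation was known over $\Z$ for $w=2$ \cite[Section 8]{AM} and over $\Q$ for all $w$ \cite{W2}. In Corollary \ref{character} we sum Theorem \ref{mainthm} to a closed formula for the characters, which becomes Theorem \ref{widthtwo} when $w=2$.

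Our second theorem settles Alpert's conjecture. Below, $u\cc x\cc v$ is the class obtained by placing a class $u$, a single disk $x$ and a class $v$ from left to right.

\begin{thm}\label{FIdthm}
Let $w\ge2$, $k\ge0$ and $b=\lfloor k/(w-1)\rfloor$. The groups $H_k\big(\Conf(\bullet,w)\big)$ form a finitely generated FI$_{b+1}$-module over $\Z$, generated in degree at most $2k$ if $w\ge3$ and at most $3k$ if $w=2$. The maps $\iota_0^x,\dots,\iota_b^x$ that insert a new disk $x$ satisfy
\[
\iota_s^x(u\cc v)=u\cc x\cc v\qquad\text{whenever }s=\lfloor\deg u/(w-1)\rfloor.
\]
\end{thm}

The evidence had pointed the other way. Alpert inserts a disk after the $s^{\text{th}}$ ``barrier'' of a cycle, and an example of Alpert and Manin in width $3$ indicates that barriers are not well defined in integral homology. This suggested that there is no natural FI$_d$-structure for $w\ge3$; see \cite[Section 8]{AM} and \cite[Section 1]{W2}. Our maps avoid counting barriers. They locate the new disk by the homological degree to its left.

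Finally, Theorem \ref{mainthm} supplies the constant in the growth estimate of \cite[Theorem 1.1]{AKM}.

\begin{cor}\label{betti}
Fix $w\ge2$ and $k=b(w-1)+c$ with $b\geq 0$ and $0\le c<w-1$. As $n\to\infty$,
\[
\operatorname{rank}H_k\big(\Conf(n,w)\big)\sim\frac{n^{bw+2c}\,(b+1)^{n-bw-c}}{2^c\,c!}.
\]
\end{cor}

The proof of Theorem \ref{mainthm} starts from the basis of Alpert and Manin, which we rederive in terms of free Lie rings in Section \ref{basissec}. We then filter homology by the shapes of \emph{all} products of wheels and filters, whether or not they belong to the basis. This filtration is $S_n$-invariant. Four families of relations show that its quotients are images of the $V_\tau$, and a rank count finishes the argument in Section \ref{decompsec}. Theorem \ref{FIdthm} is proved in Section \ref{FIdsec}. It rests on the observation that cutting a cell at a stack of exactly $w$ disks is a chain map.

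The form of the answer has a precedent in the no-$(w+1)$-equal spaces of points on a line, whose representations were studied by Sundaram and Wachs \cite{SW} and by Peeva, Reiner and Welker \cite{PRW}. The latter paper relates such spaces to resolutions over monomial rings. That point of view, together with Golod's formula \cite{Golod} and the Eliahou--Kervaire resolution \cite{EK}, suggested the modules $V_\tau$, although the proofs below do not use it.

\section{$\Conf(n,w)$ and $\cell(n,w)$}

We recall the cellular model, and we express its boundary map through a coproduct on words.

\begin{defn}
A \emph{word} on a finite set $I$ of labels is an ordering of $I$. A \emph{symbol} on $I$ is a word on $I$ that has been cut by vertical bars into nonempty words, called \emph{blocks}. The complex $\cell(I)$ has a cell of dimension $\#I-t$ for each symbol with $t$ blocks. The codimension one faces of a cell are obtained by splitting one block into two complementary nonempty subwords. The subcomplex $\cell(I,w)$ consists of the cells in which no block has more than $w$ labels. For $I=[n]:=\{1,\dots,n\}$ we write $\cell(n,w)$.
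\end{defn}

\begin{thm}[Alpert--Kahle--MacPherson {\cite[Theorem 3.1]{AKM}}]\label{confiscell}
There are homotopy equivalences $\Conf(n,w)\simeq\cell(n,w)$, which commute up to homotopy with the inclusions from width $w$ to width $w+1$.
\end{thm}

These equivalences are built from a rescaling, an inclusion, and the nerve map of an $S_n$-invariant open cover. Hence they induce $S_n$-equivariant isomorphisms on homology, and from now on we work with $\cell(n,w)$.

Let $T(I)$ be the free abelian group on the words on $I$. An element $g\in T(I)$ has \emph{size} $\sz g=\#I$. Juxtaposition of words defines a product $T(I)\otimes T(J)\to T(I\sqcup J)$. For a word $g$ set
\[
\Delta g:=\sum\sgn(g\to g'g'')\,g'\otimes g'',
\]
where $(g',g'')$ runs over the pairs of complementary, possibly empty, subwords, and the sign is that of the permutation rearranging $g$ into $g'g''$. Equivalently, $\Delta x=x\otimes1+1\otimes x$ for each label $x$, and $\Delta$ is multiplicative for the rule $(g_1\otimes g_2)(g_3\otimes g_4)=(-1)^{\sz{g_2}\sz{g_3}}g_1g_3\otimes g_2g_4$.

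Write $\bl g$ for the cell whose only block is $g$, and extend this notation linearly to $T(I)$. For a single label $x$ we write $x$ in place of $\bl x$. The \emph{concatenation product} $u\cc v$ of cells with disjoint labels puts a bar between their symbols. With the orientations of \cite[Section 2.2]{AM}, the boundary map is given by
\begin{equation}\label{boundary}
\partial\bl g=\sum_{g',g''\ne\emptyset}(-1)^{\sz{g'}}\sgn(g\to g'g'')\,\bl{g'}\cc\bl{g''},\qquad
\partial(u\cc v)=\partial u\cc v+(-1)^{\deg u}u\cc\partial v.
\end{equation}
These formulas are invariant under relabeling. By induction on dimension, relabeling therefore preserves the orientations, so $S_n$ acts on chains by permuting symbols without signs. We write $C^w(I)$ for the cellular chain complex of $\cell(I,w)$ and $H^w(I)$ for its homology. The complex $\cell(\emptyset,w)$ is a point.

\section{FI$_d$-modules and twisted algebras}

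\begin{defn}
An \emph{FB-module} is a functor from finite sets and bijections to (graded) abelian groups. The tensor product of FB-modules is
\[
(U\otimes U')(I):=\bigoplus_{I=J\sqcup J'}U(J)\otimes U'(J').
\]
A \emph{twisted algebra} is an FB-module $U$ with an associative, unital product $U\otimes U\to U$.
\end{defn}

On representations of symmetric groups this tensor product is the product $U\cdot U'$ of the introduction. Concatenation makes $C^w$ and $H^w$ twisted algebras. For homogeneous elements with disjoint labels we write
\[
\com uv:=u\cc v-(-1)^{\deg u\deg v}\,v\cc u.
\]

\begin{defn}
The category FI$_d$ has the finite sets as objects. A morphism $I\to J$ is an injection together with a coloring of the complement of its image by $\{0,\dots,d-1\}$. An \emph{FI$_d$-module} over $\Z$ is a functor from FI$_d$ to abelian groups. It is \emph{generated in degree at most $N$} if each of its groups is spanned by images of elements living on sets with at most $N$ labels, and \emph{finitely generated} if finitely many elements suffice.
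\end{defn}

The following criterion is a restatement of \cite[Lemma 5.1]{Alpert}.

\begin{lem}\label{criterion}
Let $U$ be an FB-module. Suppose that for all $I$, all $x\notin I$ and $0\le s<d$ we are given maps $\iota^x_s\colon U(I)\to U(I\sqcup\{x\})$ that are compatible with relabeling and satisfy $\iota_s^x\iota_{s'}^y=\iota_{s'}^y\iota_s^x$ for $x\ne y$. Then these maps make $U$ an FI$_d$-module.
\end{lem}

\begin{proof}
Let a morphism act by relabeling along the injection and then applying $\iota_s^x$ for each label $x$ of color $s$. The hypotheses say that the order of the insertions is irrelevant and that this rule respects composition.
\end{proof}

\section{A basis for $H_k\big(\cell(n,w)\big)$}\label{basissec}

In this section we describe the wheels and filters of Alpert and Manin, establish the relations that we need among them, and recover their basis.

\begin{defn}
For $g$ and $g'$ on disjoint labels put $[g,g']:=gg'-(-1)^{\sz g\sz{g'}}g'g$. For $I\neq\emptyset$, let $L(I)\subseteq T(I)$ be the span of the iterated brackets of the labels in $I$. Its members are called \emph{Lie elements}.
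\end{defn}

Multiply each word with labels in $[n]$ by the sign of the permutation that sorts it. This preserves products up to sign, and it turns our bracket into the ordinary commutator, again up to sign. Hence $L([m])\cong W_m$. It also lets us apply the Poincar\'e--Birkhoff--Witt theorem for the free Lie ring \cite[Chapter 0]{Reu}, in the following form. Choose a basis of $L(J)$ for each nonempty $J\subseteq[n]$, call the chosen elements \emph{basic}, and order them totally so that smaller sizes come first. Then, for $I\subseteq[n]$, the increasing products of basic elements whose label sets partition $I$ form a basis of $T(I)$.

A bracket of primitive elements is primitive, so every Lie element satisfies $\Delta\ell=\ell\otimes1+1\otimes\ell$. For Lie elements $\ell_1,\dots,\ell_r$ on disjoint labels, \eqref{boundary} therefore gives
\begin{equation}\label{lieboundary}
\partial\bl{\ell_1\cdots\ell_r}=\sum_{\emptyset\ne S\subsetneq[r]}(-1)^{\sz{\ell_S}}\varepsilon(S)\,\bl{\ell_S}\cc\bl{\ell_{[r]\setminus S}},\qquad
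\varepsilon(S):=\prod_{i<j,\ i\notin S,\ j\in S}(-1)^{\sz{\ell_i}\sz{\ell_j}},
\end{equation}
where $\ell_S$ is the product of the $\ell_i$ with $i\in S$, taken in order.

\begin{defn}
A \emph{wheel} is a cycle $\bl\ell$, where $\ell$ is a Lie element. A \emph{filter} is a cycle
\[
F(\ell_1,\dots,\ell_r):=\partial\bl{\ell_1\cdots\ell_r},\qquad r\ge2.
\]
Let $\lambda$ be the partition formed by the sizes of the \emph{entries} $\ell_i$. The filter is \emph{admissible} in width $w$ if $|\lambda|-\min\lambda\le w$. The wheel is admissible if $\sz\ell\le w$.
\end{defn}

The wheel has degree $\sz\ell-1$ and the filter has degree $|\lambda|-2$. By \eqref{lieboundary}, admissible wheels and filters lie in $C^w$.

\begin{exam}
The wheel $\bl{[1,2]}=\bl{1\,2}+\bl{2\,1}$ is the loop in which two disks orbit each other. The filter $F(1,2,3)$ is a hexagon in $\cell(3,2)$.
\end{exam}

\begin{lem}\label{relations}
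Admissible wheels and filters satisfy the following relations in $H^w$.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $F(\ell_1,\dots,\ell_r)=0$ if $\sum\sz{\ell_i}\le w$.
\item $F(\ell,\ell')=(-1)^{\sz\ell}\com{\bl\ell}{\bl{\ell'}}$.
\item $F(\dots,\ell,\ell',\dots)-(-1)^{\sz\ell\sz{\ell'}}F(\dots,\ell',\ell,\dots)=F(\dots,[\ell,\ell'],\dots)$, if the filters on the left are admissible. A filter with one entry is read as $0$.
\item If $r\ge3$ and any $r-2$ of $\ell_1,\dots,\ell_r$ have total size at most $w$, then
\[
\sum_{i=1}^r\varepsilon(\{i\})\,\com{\bl{\ell_i}}{F(\ell_1,\dots,\widehat{\ell_i},\dots,\ell_r)}=0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
In (R1) the chain $\bl{\ell_1\cdots\ell_r}$ lies in $C^w$. Relation (R2) is the case $r=2$ of \eqref{lieboundary}. Relation (R3) is the definition of the bracket; its right side is admissible because merging two entries does not decrease the least size.

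For (R4), write the right side of \eqref{lieboundary} as $X+Y$, where $X$ collects the terms with $\#S=1$ or $\#S=r-1$. The hypothesis says that $Y\in C^w$, so $\partial X=-\partial Y$ is zero in $H^w$. Put $a_i=\sz{\ell_i}$ and $N=\sum a_i$, and let $F_i$ be the filter that omits $\ell_i$. Since $\varepsilon([r]\setminus\{i\})=(-1)^{a_i(N-a_i)}\varepsilon(\{i\})$, the Leibniz rule gives
\[
\partial X=\sum_i\varepsilon(\{i\})\Big(-\bl{\ell_i}\cc F_i+(-1)^{(a_i-1)(N-a_i)}F_i\cc\bl{\ell_i}\Big)=-\sum_i\varepsilon(\{i\})\,\com{\bl{\ell_i}}{F_i}.\qedhere
\]
\end{proof}

Relations of this kind were used in \cite[Section 8]{AM} for $w=2$, and in \cite[Section 3]{W2} for rational averages of filters.

Let $P$ be a set of basic elements with pairwise disjoint labels, each of size at most $w$. For a nonempty $\sigma\subseteq P$ let $\sz\sigma$ be the total size of its members, and let $\bl\sigma$ be the one-block chain given by their increasing product. Let $z_P$ be the concatenation of the wheels $\bl v$, $v\in P$, in decreasing order.

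\begin{defn}
A \emph{head} in $P$ is a tuple $\eta=(v_1,\dots,v_s;\sigma)$, where $s\ge1$, the $v_1>\dots>v_s$ belong to $P$, and $\sigma$ is a nonempty set of other members of $P$ with $v_s<\min\sigma$ and $\sz\sigma\le w$. The head is \emph{critical} if $\sz{v_s}+\sz\sigma>w$. In that case we put
\[
z_\eta:=\bl{v_1}\cc\cdots\cc\bl{v_{s-1}}\cc\partial\bl{\{v_s\}\cup\sigma}.
\]
\end{defn}

The last factor of $z_\eta$ is an admissible filter, because $v_s$ is an entry of least size. Up to the choice of the basic elements and the order of the entries of a filter, the next result is \cite[Theorem B]{AM}. We include a short proof, modeled on the discrete Morse theory of that paper, so as to have it in our conventions.

\begin{thm}[Alpert--Manin]\label{basis}
The group $H^w([n])$ is free abelian. A basis is given by the products
\[
z_{\eta_1}\cc\cdots\cc z_{\eta_t}\cc z_Q,\qquad t\ge0,
\]
in which the $\eta_j$ are critical heads, $Q$ is a possibly empty set of basic elements, all basic elements that occur have size at most $w$, and their label sets partition $[n]$.
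\end{thm}

\begin{proof}
For $P$ as above, let $D(P)$ be spanned by the chains $\bl{\sigma_1}\cc\cdots\cc\bl{\sigma_p}$, where $(\sigma_1,\dots,\sigma_p)$ is an ordered set partition of $P$ with all $\sz{\sigma_i}\le w$. Call these chains \emph{standard}. By \eqref{lieboundary}, $D(P)$ is a subcomplex, and the boundary of a standard chain is a signed sum over all ways to split one $\sigma_i$ in two. By the Poincar\'e--Birkhoff--Witt theorem, the standard chains are linearly independent, and $C^w([n])$ is the direct sum of the $D(P)$ over those $P$ whose label sets partition $[n]$. By induction on $\#P$, it suffices to show that concatenation defines a quasi-isomorphism
\begin{equation}\label{recursion}
\Z z_P\oplus\bigoplus_{\eta\text{ critical}}\Z z_\eta\otimes D(P\setminus\eta)\longrightarrow D(P).
\end{equation}

A head $\eta$ has a \emph{split form} and a \emph{merged form}, namely
\[
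\bl{v_1}\cc\cdots\cc\bl{v_s}\cc\bl\sigma\qquad\text{and}\qquad\bl{v_1}\cc\cdots\cc\bl{v_{s-1}}\cc\bl{\{v_s\}\cup\sigma}.
\]
The merged form lies in $C^w$ exactly when $\eta$ is not critical. Every standard chain other than $z_P$ begins with exactly one form of exactly one head. To see this, take its longest initial run $u_1>\dots>u_c$ of one-element sets, and let $\rho$ be the next set. If $c\ge1$ and $u_c<\min\rho$, we have a split form with $s=c$. Otherwise $\#\rho\ge2$, and we have a merged form with $s=c+1$ and $v_s=\min\rho$.

Give such a chain the \emph{key} $(v_1,\dots,v_s,\infty,-\#\sigma)$, where $\infty$ exceeds all basic elements. The key of $z_P$ is the decreasing list of $P$ followed by $(\infty,0)$. Order the keys lexicographically, and consider the terms of the boundary.
\begin{itemize}
\item Splitting a set that comes after the head changes neither the head nor its form.
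\item Splitting $\sigma$ in a split form keeps $v_1,\dots,v_s$ and decreases $\#\sigma$, so it increases the key.
\item Split $\{v_s\}\cup\sigma$ in a merged form into $(\rho',\rho'')$. If $\rho'=\{v_s\}$, we get the split form of the same head. If $\rho'\supsetneq\{v_s\}$, then $v_1,\dots,v_s$ are kept and $\#\sigma$ decreases. If $v_s\notin\rho'$, the new key begins with $v_1,\dots,v_{s-1}$ and continues with $\min\rho'$ or $\infty$. In the last two cases the key increases.
\end{itemize}
Thus the keys filter $D(P)$ by subcomplexes, and the associated graded complex is the direct sum of $\Z z_P$ and one complex for each head $\eta$. If $\eta$ is not critical, this complex is the cone of an isomorphism between two shifted copies of $D(P\setminus\eta)$, so it is acyclic. If $\eta$ is critical, it is a single shifted copy of $D(P\setminus\eta)$. In that case the third item shows that $z_\eta\cc y$ is, up to sign and terms of larger key, the split form of $\eta$ followed by $y$. So if we give each summand on the left of \eqref{recursion} the corresponding key, the map is filtered and induces a quasi-isomorphism of associated graded complexes. The filtrations are finite, and the claim follows.
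\end{proof}

\section{An FI$_{b+1}$-module structure on $H_k\big(\cell(\bullet,w)\big)$}\label{FIdsec}

In this section we prove Theorem \ref{FIdthm}. Fix $w\ge2$, and write $C=C^w$ and $H=H^w$. A new disk can slide past any block with fewer than $w$ labels. Accordingly, the difference between inserting it on the right and on the left will be a sum of contributions from blocks with exactly $w$ labels. We sort these contributions by the degree to the left of the block.

Let $G_c\subseteq C$ be the FB-module spanned by the one-block cells with $c$ labels. It lies in degree $c-1$, and we give it the zero differential. Define $\delta_c\colon C\to C\otimes G_c\otimes C$ on a cell with blocks $g_1,\dots,g_p$ by
\[
\delta_c(g_1\cc\cdots\cc g_p):=\sum_{\sz{g_i}=c}(g_1\cc\cdots\cc g_{i-1})\otimes g_i\otimes(g_{i+1}\cc\cdots\cc g_p).
\]
Let $D$ be the tensor product differential on the target. By Theorem \ref{basis} and the K\"unneth theorem, the homology of the target is $H\otimes G_c\otimes H$. For a word $g=x_1\cdots x_w$, let $g^{\hat s}$ be the word that omits $x_s$. When a word appears as an argument of $F$, each of its letters is a separate entry. For example, $F(x,g)=\partial\bl{xg}$ is an admissible filter of degree $w-1$.

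\begin{lem}\label{cut}
The map $\delta_w$ is a chain map, and so induces $\delta\colon H\to H\otimes G_w\otimes H$. Let $\delta^j$ be the component of $\delta$ whose first factor has degree $j$. Then $\psi\delta^j=0$ for every $j$, where $\psi\colon H\otimes G_w\otimes H\to H\otimes G_{w-1}\otimes H$ is given, for $g=x_1\cdots x_w$, by
\[
\psi(u\otimes g\otimes v):=(-1)^{\deg u}\sum_{s=1}^w(-1)^s\Big((u\cc x_s)\otimes g^{\hat s}\otimes v-u\otimes g^{\hat s}\otimes(x_s\cc v)\Big).
\]
\end{lem}

\begin{proof}
A term of $\delta_c\partial$ comes from splitting one block and then marking a block of size $c$. The terms in which the marked block is not one of the two new pieces add up to $D\delta_c$. No block has more than $w$ labels, so for $c=w$ there are no other terms, and $\delta_w\partial=D\delta_w$. For $c=w-1$ the other terms come from splitting a single label off a block of size $w$. Reading their signs from \eqref{boundary} gives
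\[
\delta_{w-1}\partial=D\delta_{w-1}+\psi\delta_w,
\]
where $\psi$ is defined on chains by the formula in the statement. This map anticommutes with $D$, so it passes to homology, and there $\psi\delta=0$. Since $\psi$ preserves the degree of the first factor, each $\psi\delta^j$ vanishes.
\end{proof}

\begin{defn}
Let $z\in H(I)$ and $x\notin I$. If $\delta^jz=\sum u\otimes g\otimes v$, set
\[
\theta_j^x(z):=\sum u\cc F(x,g)\cc v\ \in H(I\sqcup\{x\}).
\]
\end{defn}

The map $\theta_j^x$ preserves degree and is compatible with relabeling. Since $\delta(u\cc v)=\delta(u)\cc v+u\cc\delta(v)$, and since $G_w$ lies in degree $w-1$, we have
\begin{gather}
\theta_j^x(u\cc v)=\theta_j^x(u)\cc v+u\cc\theta^x_{j-\deg u}(v),\label{leibniz}\\
\theta_j^x(u)=0\quad\text{unless }0\le j\le\deg u-(w-1).\label{support}
\end{gather}

\begin{lem}\label{slide}
For every $z\in H(I)$ we have $\sum_j\theta_j^x(z)=z\cc x-x\cc z$.
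\end{lem}

\begin{proof}
Define $h\colon C(I)\to C(I\sqcup\{x\})$ by $h\bl g=\bl{xg}$ if $\sz g<w$, by $h\bl g=0$ if $\sz g=w$, and by $h(u\cc v)=h(u)\cc v+(-1)^{\deg u}u\cc h(v)$. Let $\theta$ be the map on chains that replaces one block $g$ of size $w$ by $F(x,g)$, summed over all such blocks. It induces $\sum_j\theta^x_j$ on homology, so it is enough to show that
\[
(\partial h+h\partial+\theta)(z)=z\cc x-x\cc z
\]
for all chains $z$. Each side is a map $f$ with $f(u\cc v)=f(u)\cc v+u\cc f(v)$, so we may take $z=\bl g$. From $\Delta(xg)=(x\otimes1+1\otimes x)\Delta g$ and \eqref{boundary} we get
\[
\partial\bl{xg}+h\partial\bl g=\bl g\cc x-x\cc\bl g.
\]
If $\sz g<w$, then $\partial\bl{xg}=\partial h\bl g$ and $\theta\bl g=0$. If $\sz g=w$, then $\partial\bl{xg}=\theta\bl g$ and $\partial h\bl g=0$.
\end{proof}

\begin{prop}\label{commute}
For all $i,j$ and all distinct labels $x,y\notin I$, we have $\theta_i^x\theta_j^y=\theta_j^y\theta_i^x$ on $H(I)$.
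\end{prop}

\begin{proof}
Write $\delta^jz=\sum u\otimes g\otimes v$. By \eqref{leibniz},
\begin{equation}\label{threeterms}
\theta_i^x\theta_j^y(z)=\sum\theta_i^x(u)\cc F(y,g)\cc v+\sum u\cc F(y,g)\cc\theta^x_{i-j-w+1}(v)+\sum u\cc\theta^x_{i-j}\big(F(y,g)\big)\cc v.
\end{equation}
We show that this is unchanged when $(i,x)$ and $(j,y)$ are exchanged.

The chain maps $(\delta_w\otimes1\otimes1)\delta_w$ and $(1\otimes1\otimes\delta_w)\delta_w$ agree, since both mark two blocks of size $w$ in all possible ways. Write their common value on the class $z$ as $\sum u_1\otimes g_1\otimes u_2\otimes g_2\otimes u_3$, with homogeneous $u_1,u_2,u_3\in H$. Say that a term has \emph{position} $(\deg u_1,\ \deg u_1+w-1+\deg u_2)$. The first two sums in \eqref{threeterms} are then
\[
\sum_{\text{position }(i,j)}u_1\cc F(x,g_1)\cc u_2\cc F(y,g_2)\cc u_3\qquad\text{and}\qquad\sum_{\text{position }(j,i)}u_1\cc F(y,g_1)\cc u_2\cc F(x,g_2)\cc u_3,
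\]
and the exchange swaps them.

Since $F(y,g)$ has degree $w-1$, the third sum vanishes for $i\ne j$ by \eqref{support}. For $i=j$, Lemma \ref{slide} and \eqref{support} show that it equals $-\sum u\cc\com x{F(y,g)}\cc v$. It remains to prove that this is symmetric in $x$ and $y$. If $g=x_1\cdots x_w$, then (R4), applied to the $w+2$ labels $x,y,x_1,\dots,x_w$, reads
\[
\com x{F(y,g)}-\com y{F(x,g)}=\sum_{s=1}^w(-1)^s\com{x_s}{F(x,y,g^{\hat s})}.
\]
Therefore $\sum u\cc\big(\com x{F(y,g)}-\com y{F(x,g)}\big)\cc v$ is the image of $(-1)^j\psi\delta^jz$ under the map
\[
H\otimes G_{w-1}\otimes H\to H,\qquad u'\otimes g'\otimes v'\mapsto u'\cc F(x,y,g')\cc v'.
\]
It vanishes by Lemma \ref{cut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FIdthm}]
For $0\le s\le b$ and a class $z$ of degree $k$, define
\[
\iota_s^x(z):=x\cc z+\sum_{0\le j<s(w-1)}\theta_j^x(z).
\]
Since $w\ge2$, relations (R1) and (R2) give $x\cc y=y\cc x$. By \eqref{leibniz} and \eqref{support}, $\theta_j^x(y\cc z)=y\cc\theta_j^x(z)$. Together with Proposition \ref{commute}, this shows that $\iota_s^x\iota_{s'}^y=\iota_{s'}^y\iota_s^x$. Lemma \ref{criterion} now gives an FI$_{b+1}$-module.

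Suppose that $s(w-1)\le\deg u<(s+1)(w-1)$. By \eqref{support}, the range $0\le j<s(w-1)$ contains every $j$ with $\theta_j^x(u)\ne0$, and no $j$ with $\theta^x_{j-\deg u}(v)\ne0$. So \eqref{leibniz} and Lemma \ref{slide} yield
\[
\iota_s^x(u\cc v)=x\cc u\cc v+(u\cc x-x\cc u)\cc v=u\cc x\cc v.
\]

Finally, consider a basis element of degree $k$ from Theorem \ref{basis}. A wheel with $m\ge2$ labels has degree $m-1\ge m/2$. A filter in the basis element has $N\ge w+1$ labels and degree $N-2$, which is at least $N/2$ if $w\ge3$ and at least $N/3$ if $w=2$. So if $n>2k$, respectively $n>3k$, one of the factors is a single disk. The basis element is then $u\cc x\cc v=\iota_s^x(u\cc v)$ for some $s\le b$. This gives the bounds on the degree of generation. Each homology group is finitely generated, so the module is as well.
\end{proof}

For $w=2$, the identity $\iota_s^x(u\cc v)=u\cc x\cc v$ shows that the $\iota^x_s$ are the insertion maps of \cite{Alpert}.

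\section{Decomposing $H_k\big(\cell(n,w)\big)$}\label{decompsec}

We now prove Theorem \ref{mainthm} together with the presentation of homology. After that we compute characters, the multiplicity of the alternating representation, and Betti numbers.

Let $\cF$ be the free twisted algebra over $\Z$ on formal symbols $\bl\ell$ and $F(\ell_1,\dots,\ell_r)$, $r\ge2$. The symbols are multilinear in their Lie elements, are compatible with relabeling, and have the same degrees as the cycles that they name. A monomial in these symbols has a shape $(\nu_1,\lambda_1,\dots,\lambda_t,\nu_{t+1})$ in the sense of Definition \ref{typedef}. Here $\lambda_j$ lists the sizes of the entries of the $j^{\text{th}}$ filter, $\nu_j$ lists the sizes in the run of wheels just before that filter, and $\nu_{t+1}$ lists the sizes in the final run of wheels.

For a shape $\tau$ of size $n$, let $\cF_\tau\subseteq\cF([n])$ be the span of the monomials of shape $\tau$. It is an $S_n$-representation. All factors of such a monomial are admissible in width $w$ exactly when $\birth(\tau)\le w$.

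\begin{lem}\label{leading}
Let $\tau$ be a type. Then $V_\tau$ is isomorphic to the quotient of $\cF_\tau$ by the following relations, each applied at any place within a monomial:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\com{\bl\ell}{\bl{\ell'}}=0$;
\item $F(\dots,\ell,\ell',\dots)=(-1)^{\sz\ell\sz{\ell'}}F(\dots,\ell',\ell,\dots)$;
\item $\sum_{s=0}^r(-1)^{sm}\bl{\ell_s}\cc F(\ell_0,\dots,\widehat{\ell_s},\dots,\ell_r,\ell'_1,\dots,\ell'_e)=0$, where $r\ge1$, $e\ge0$, the $\ell_s$ have a common size $m$, and the $\ell'_i$ have sizes greater than $m$.
\end{enumerate}
\end{lem}

\begin{proof}
By its definition, $U[m]$ is spanned by multilinear expressions $u\otimes(\ell_1,\dots,\ell_p)$, where $u\in U$ and the $\ell_i$ are Lie elements of size $m$ whose label sets partition $[mp]$, subject to
\begin{equation}\label{wreath}
\pi u\otimes(\ell_1,\dots,\ell_p)=\sgn(\pi)^{m-1}\,u\otimes(\ell_{\pi(1)},\dots,\ell_{\pi(p)}),\qquad\pi\in S_p.
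\end{equation}
Thus exchanging two of the $\ell_i$ has sign $(-1)^{m-1}$ in $\Triv_p[m]$, as in (a). It has sign $(-1)^m$ in $\Alt_p[m]$, as in (b).

The module $\cF_\tau$ is the induction product of the corresponding modules for the segments $(\nu_j,\lambda_j)$ and for the final run, and each relation involves just one of them. By the previous paragraph, the final run modulo (a) is $A_{\nu_{t+1}}$.

Consider a segment $(\nu,\lambda)$. Put $m=\min\lambda$, $r=\lambda^{(m)}$, $i=\nu^{(m)}$ and $p=i+r$. Using (a) and (b), sort the wheels by decreasing size and the entries of the filter by increasing size. Modulo (a) and (b), each size $a>m$ contributes the factor $\Triv_{\nu^{(a)}}[a]\cdot\Alt_{\lambda^{(a)}}[a]$. The size $m$ contributes $\Triv_i[m]\cdot\Alt_r[m]\cong(\ext^r\Z^p)[m]$, where
\[
(e_{i+1}\wedge\dots\wedge e_p)\otimes(\ell_1,\dots,\ell_p)\quad\text{corresponds to}\quad\cdots\cc\bl{\ell_1}\cc\cdots\cc\bl{\ell_i}\cc F(\ell_{i+1},\dots,\ell_p,\dots).
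\]
Let $\kappa\colon\ext^{j+1}\Z^p\to\ext^j\Z^p$ be the simplicial boundary map. Suppose that $i\ge1$. The permutation that moves $\ell_{i+s}$ in front of $\ell_i,\dots,\ell_{i+s-1}$ has sign $(-1)^s$. So by \eqref{wreath}, the element $\kappa(e_i\wedge\dots\wedge e_p)\otimes(\ell_1,\dots,\ell_p)$ corresponds to
\[
\sum_{s=0}^r(-1)^s(-1)^{s(m-1)}\cdots\cc\bl{\ell_{i-1}}\cc\bl{\ell_{i+s}}\cc F(\ell_i,\dots,\widehat{\ell_{i+s}},\dots,\ell_p,\dots),
\]
which is relation (c). Hence imposing (c) replaces $\ext^r\Z^p$ by the cokernel of $\kappa\colon\ext^{r+1}\Z^p\to\ext^r\Z^p$. This also holds when $i=0$, as there is then no relation (c) and $\ext^{r+1}\Z^p=0$.

Finally, $\Z^p=\Z e_1\oplus\Std_p$ as a group, and for $\alpha\in\ext^*\Std_p$ we have $\kappa\alpha=0$ and $\kappa(e_1\wedge\alpha)=\alpha$. So $\kappa$ maps this cokernel isomorphically and equivariantly onto $\ext^{r-1}\Std_p$. The segment therefore contributes $B_{\nu,\lambda}$.
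\end{proof}

\begin{lem}\label{rank}
The shape of each basis element in Theorem \ref{basis} is a type that is alive at $w$. If $\tau$ is such a type, then $V_\tau$ is free abelian, and its rank is the number of basis elements of shape $\tau$.
\end{lem}

\begin{proof}
The first statement restates the definition of a critical head, since the order on basic elements refines the order by size. If $U$ is free abelian, then so is $U[m]$. Its rank is $\operatorname{rank}U$ times the number of sets of $p$ basic elements of size $m$ that partition a given set of $mp$ labels.

A cycle $z_Q$ is determined by the set $Q$, which accounts for $A_{\nu_{t+1}}$. A cycle $z_\eta$ is determined by its set of wheels and the set of entries of its filter. For a given $(\nu,\lambda)$, the only constraint is that the least of all these elements be an entry. This does not restrict the elements of size greater than $m=\min\lambda$. Once the $p=r+\nu^{(m)}$ elements of size $m$ are chosen, there are $\binom{p-1}{r-1}$ ways to select the $r$ entries among them. This number is the rank of $\ext^{r-1}\Std_p$.
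\end{proof}

Let $\cA^w$ be the twisted algebra generated by the symbols that are admissible in width $w$, subject to (R1)--(R4). To a shape $\tau$ with $e$ parts in total assign the sequence
\[
\big(e,\ -t,\ |\nu_1|+|\lambda_1|,\ |\lambda_1|,\ \dots,\ |\nu_t|+|\lambda_t|,\ |\lambda_t|\big).
\]
Order the shapes of size $n$ and degree $k$ lexicographically by these sequences, breaking ties in a fixed way. The spans of the monomials of shape at most $\tau$ form a finite $S_n$-invariant filtration of the degree $k$ part $\cA^w_k([n])$. Let $\gr_\tau$ be its quotient at $\tau$.

\begin{prop}\label{upper}
If $\tau$ is a type that is alive at $w$, then the surjection $\cF_\tau\to\gr_\tau$ factors through $V_\tau$. For every other shape, $\gr_\tau=0$.
\end{prop}

\begin{proof}
If $\birth(\tau)>w$, then $\cA^w$ has no monomials of shape $\tau$. If $\death(\tau)\le w$, they vanish by (R1). So let $\tau$ be a shape that is alive at $w$.

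Relation (a) holds in $\gr_\tau$, because (R2) turns a commutator of wheels into a filter, which keeps $e$ and increases $t$. Relation (b) holds in $\gr_\tau$, because the right side of (R3) has smaller $e$.

Next take a monomial of shape $\tau$ in which the $j^{\text{th}}$ filter is immediately preceded by a wheel of size $a\le\min\lambda_j$. List the Lie element of this wheel followed by the entries of the filter. Removing any two members of the list leaves total size at most $|\lambda_j|-\min\lambda_j\le w$, so (R4) applies to it. Multiply (R4) by the other factors of the monomial. All terms of the resulting relation have the same $e$, the same $t$, and the same first $j-1$ segments. In the notation of Lemma \ref{relations}, they are of three kinds.
\begin{itemize}
\item A term containing $F_i\cc\bl{\ell_i}$ has smaller $|\nu_j|+|\lambda_j|$.
\item A term containing $\bl{\ell_i}\cc F_i$ with $\sz{\ell_i}>a$ has the same $|\nu_j|+|\lambda_j|$ and smaller $|\lambda_j|$.
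\item A term containing $\bl{\ell_i}\cc F_i$ with $\sz{\ell_i}=a$ has shape $\tau$.
\end{itemize}
Hence the signed sum of the terms of the third kind vanishes in $\gr_\tau$.

If $a=\min\lambda_j$ and the entries of this size come first, this is relation (c). Lemma \ref{leading} then proves the first statement. If $a<\min\lambda_j$, there is only one term of the third kind, so the monomial itself vanishes in $\gr_\tau$. When $\tau$ is not a type, (a) brings every monomial of shape $\tau$ into this form for some $j$. Thus $\gr_\tau=0$.
\end{proof}

\begin{thm}\label{presentation}
For every $w\ge1$, the twisted algebra $H_*\big(\Conf(\bullet,w)\big)$ is presented over $\Z$ by the admissible wheels and filters and the relations \textup{(R1)--(R4)}. This presentation is finite. Moreover, $V_\tau\to\gr_\tau$ is an isomorphism for every type $\tau$ that is alive at $w$.
\end{thm}

\begin{proof}
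Lemma \ref{relations} gives a map of twisted algebras $\cA^w\to H^w$, and it is onto by Theorem \ref{basis}. Fix $n$ and $k$, and let $N$ be the sum of the ranks of the $V_\tau$ over the types of size $n$ and degree $k$ that are alive at $w$. By Proposition \ref{upper}, the group $\cA^w_k([n])$ is generated by $N$ elements. By Lemma \ref{rank}, $H^w_k([n])\cong\Z^N$. A surjection from a group with $N$ generators onto $\Z^N$ is an isomorphism, so $\cA^w\cong H^w$.

The ranks of the $\gr_\tau$ now add up to $N$. So the kernel of each surjection $V_\tau\to\gr_\tau$ has rank $0$, and it vanishes because $V_\tau$ is free abelian. The presentation is finite, since its generators have at most $2w$ labels and its relations have at most $3w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For $R=\Z$, statement (3) follows from Theorem \ref{confiscell}, Proposition \ref{upper} and Theorem \ref{presentation}. The homology groups and the $V_\tau$ are free abelian, so tensoring with $R$ gives (3) in general.

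Now let $n!$ be invertible in $R$. For each type $\tau$, choose an additive section of the surjection $\cF_\tau\to V_\tau$ of Lemma \ref{leading}, and average it over $S_n$. This gives an equivariant section $V_\tau\otimes R\to\cF_\tau\otimes R$ that does not involve $w$. For each $w\ge\birth(\tau)$, evaluating monomials as cycles then gives an equivariant map
\[
s_\tau^w\colon V_\tau\otimes R\longrightarrow H_k\big(\cell(n,w);R\big).
\]
If $\tau$ is alive at $w$, then $s^w_\tau$ takes values in the step of the filtration indexed by $\tau$, and it induces an isomorphism onto $\gr_\tau\otimes R$. The sum of these maps is therefore an isomorphism, which proves (1). The inclusion into width $w+1$ carries $s_\tau^w$ to $s_\tau^{w+1}$, since both are given by the same cycles. If $\death(\tau)=w+1$, then $s_\tau^{w+1}=0$ by (R1). This proves (2).
\end{proof}

We turn to characters, using the notation of \cite[Chapter I]{Mac} for symmetric functions: $\ch$ is the Frobenius characteristic, $\omega$ is the involution exchanging $h_p$ and $e_p$, and $f[g]$ is plethysm. The formula for the character of $\Lie_m$ \cite[Chapter 8]{Reu} gives
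\[
\chi_m:=\ch W_m=\frac1m\sum_{d\mid m}\mu(d)(-1)^{m-m/d}p_d^{m/d}.
\]
We record homological degree with a variable $q$. For $f$ homogeneous of degree $p$ put
\[
f\{m\}:=q^{p(m-1)}\,(\omega^{m-1}f)[\chi_m].
\]
Then $f\mapsto f\{m\}$ is a ring homomorphism, and $(\ch U)\{m\}=q^{p(m-1)}\ch\big(U[m]\big)$. For a partition $\lambda$ with $m=\min\lambda$ and $r=\lambda^{(m)}$, define
\[
E_a:=\sum_{p\ge0}h_p\{a\},\qquad\Phi_\lambda:=q^{\#\lambda-2}\Big(\sum_{p\ge r}s_{(p-r+1,1^{r-1})}\{m\}\Big)\prod_{a>m}e_{\lambda^{(a)}}\{a\}.
\]
Write $E_{(i,j]}=E_{i+1}\cdots E_j$. Let $\Lambda_w$ be the finite set of partitions with at least two parts and $|\lambda|-\min\lambda\le w<|\lambda|$.

\begin{cor}\label{character}
Let $w\ge1$ and $w'=\lfloor w/2\rfloor$. The series $\mathcal H_w:=\sum_{n,k}q^k\ch H_k\big(\Conf(n,w);\Q\big)$ is given by
\begin{align}
\mathcal H_w&=E_{(0,w]}\Big(1-\sum_{\lambda\in\Lambda_w}\Phi_\lambda E_{(\min\lambda,w]}\Big)^{-1}\label{first}\\
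&=E_{(0,w']}\Big(1-\sum_{a=w'+1}^wq^{a-1}\chi_aE_{(w-a,w']}-\sum_{\lambda\in\Lambda_w,\ \#\lambda\ge3}\Phi_\lambda E_{(\min\lambda,w']}\Big)^{-1}.\label{second}
\end{align}
\end{cor}

\begin{proof}
We have $\ch\ext^{r-1}\Std_p=s_{(p-r+1,1^{r-1})}$. For a fixed $\lambda\in\Lambda_w$, the graded characteristics of the $B_{\nu,\lambda}$, over all $\nu$ with parts between $\min\lambda$ and $w$, add up to $\Phi_\lambda E_{(\min\lambda,w]}$. The final run contributes $E_{(0,w]}$. Summing over $t$ in Theorem \ref{mainthm} gives \eqref{first}.

The members of $\Lambda_w$ with two parts are the $(a,m)$ with $w'<a\le w$ and $w-a<m\le a$. Put $y_a=q^{a-1}\chi_a$. For $m<a$ we have $\Phi_{(a,m)}=y_a(E_m-1)$. The identity $s_{(p-1,1)}=h_1h_{p-1}-h_p$ gives $\Phi_{(a,a)}=y_aE_a-E_a+1$. For fixed $a$ the sum over $m$ telescopes:
\[
\sum_{m=w-a+1}^a\Phi_{(a,m)}E_{(m,w]}=y_aE_{(w-a,w]}-E_{(a-1,w]}+E_{(a,w]}.
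\]
Summing over $a$, we find that the expression inverted in \eqref{first} equals
\[
E_{(w',w]}-\sum_{a=w'+1}^wy_aE_{(w-a,w]}-\sum_{\lambda\in\Lambda_w,\ \#\lambda\ge3}\Phi_\lambda E_{(\min\lambda,w]}.
\]
Here $w-a\le w'$, and $\min\lambda\le w'$ whenever $\#\lambda\ge3$. Cancelling $E_{(w',w]}$ gives \eqref{second}.
\end{proof}

\begin{exam}
With $E_1=\sum_ph_p$, formula \eqref{second} gives $\mathcal H_1=(1-h_1)^{-1}$ and
\begin{align*}
\mathcal H_2&=E_1\Big(1-qh_2E_1-q\sum_{p\ge3}s_{(p-2,1,1)}\Big)^{-1},\\
\mathcal H_3&=E_1\Big(1-qh_2-q^2s_{(2,1)}E_1-q^2h_2\sum_{p\ge2}s_{(p-1,1)}-q^2\sum_{p\ge4}s_{(p-3,1,1,1)}\Big)^{-1}.
\end{align*}
The coefficient of $q^k$ in $\mathcal H_2$ is Theorem \ref{widthtwo}, term by term. From $\mathcal H_3$ we read off
\[
\ch H_2\big(\Conf(4,3);\Q\big)=s_{(4)}+4s_{(3,1)}+3s_{(2,2)}+3s_{(2,1,1)}+s_{(1,1,1,1)}.
\]
\end{exam}

In general, passing to irreducible representations requires expanding the plethysms $f[\chi_m]$ in Schur functions, as it already does for $F_n(\R^2)$. This is a finite computation for each $n$, though we do not give a combinatorial rule for it. For the alternating representation no plethysm is needed, and we obtain the following extension of the count made in \cite{W1} for $w=2$.

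\begin{cor}\label{alt}
Let $w\ge2$. The multiplicity of the alternating representation in $H_k\big(\Conf(n,w);\Q\big)$ is $1$ if there is an integer $t\geq 0$ with $k=t(w-1)$ and $n-t(w+1)\in\{0,1\}$. Otherwise it is $0$.
\end{cor}

\begin{proof}
By Frobenius reciprocity, the multiplicity of the alternating representation is multiplicative under induction products. For $m\ge2$ it is zero in $W_m\otimes\Q$, because the free Lie algebra on one generator is one-dimensional. It is then zero in $U[m]\otimes\Q$ for every representation $U$ of $S_p$ with $p\ge1$. So only the types with all parts equal to $1$ contribute. For such a type alive at $w$, every $\lambda_j$ is $(1^{w+1})$. The representation $B_{\nu_j,\lambda_j}=\ext^w\Std_{w+1+|\nu_j|}$ is irreducible over $\Q$, and it is alternating only when $\nu_j$ is empty. The representation $A_{\nu_{t+1}}$ is trivial, so it is alternating only when $|\nu_{t+1}|\le1$.
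\end{proof}

\begin{proof}[Proof of Corollary \ref{betti}]
Apply to \eqref{first} the ring homomorphism that sends the characteristic of an $S_n$-representation $U$ to $(\dim U)z^n/n!$. It sends $E_a$ to $\exp(q^{a-1}z^a/a)$. In the image of $E_a$ for $a\ge2$, and of $\Phi_\lambda$ for $\min\lambda\ge2$, the coefficient of each power of $q$ is a polynomial in $z$.

The $\lambda\in\Lambda_w$ with $\min\lambda=1$ are obtained by adding a part $1$ to an arbitrary partition $\rho$ of $w$. For these $r-1=\rho^{(1)}$, and
\[
\sum_{p\ge r}\binom{p-1}{r-1}\frac{z^p}{p!}=\int_0^z\frac{y^{r-1}e^y}{(r-1)!}\,dy.
\]
Hence $\Phi_\lambda$ is sent to $q^{w-1}\big(P_\rho(z)e^z+Q_\rho(z)\big)$ for polynomials $P_\rho$ and $Q_\rho$, where $P_\rho$ has leading term $z^w/\prod_aa^{\rho^{(a)}}\rho^{(a)}!$. This leading coefficient is the proportion of elements of $S_w$ with cycle type $\rho$. So $P=\sum_\rho P_\rho$ is monic of degree $w$.

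Every $\Phi_\lambda$ with $\lambda\in\Lambda_w$ is divisible by $q^{w-1}$, so at most $b$ such factors occur in a term contributing to $q^k$. The exponential generating function of the $k^{\text{th}}$ Betti numbers is therefore $\sum_{j\le b+1}R_j(z)e^{jz}$ for some polynomials $R_j$. The polynomial $R_{b+1}$ is $P^b$ times the coefficient of $q^c$ in
\[
\prod_{a=2}^w\exp\big((b+1)q^{a-1}z^a/a\big).
\]
The highest power of $z$ in this coefficient comes from $a=2$ alone, so $R_{b+1}$ has leading term $(b+1)^cz^{bw+2c}/(2^cc!)$. The coefficient of $z^n/n!$ in $z^Me^{jz}$ is asymptotic to $n^Mj^{n-M}$ for $j\ge1$, and the result follows.
\end{proof}

We close by showing that the restrictions in the two main theorems are needed.

\begin{remark}\label{nonsplit}
For $w=1$ we have $H_0\big(\Conf(n,1);R\big)=R[S_n]$, and one of the $V_\tau$ is $\Triv_n$. The trivial module is a summand of $R[S_n]$ only if $n!$ is invertible in $R$. So the hypothesis in Theorem \ref{mainthm}(1) is necessary for that statement to hold in all widths.

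The statement also fails over $\Z$ for each $w\ge2$. Take $n=w+1$ and $k=w-1$, so that $M=H_k\big(\cell(n,w)\big)$ is the group of top-dimensional cycles. Let $\alpha=\sum_{\pi\in S_n}\sgn(\pi)\pi$. One of the $V_\tau$ is $\Alt_n$, and by Corollary \ref{alt} the element $\alpha$ annihilates all the others. If $M$ were their direct sum, we would have $\alpha M\subseteq n!\,M$. But by \eqref{boundary}, the cell $1\cc2\,3\cdots n$ has coefficient $-n$ in $\alpha F(1,2,\dots,n)$, and $n!$ does not divide $n$.
\end{remark}

\begin{remark}
The ranks of a finitely generated FI$_d$-module are bounded by a polynomial times $d^n$. By the growth rate of the Betti numbers, the number $b+1$ of colors in Theorem \ref{FIdthm} is the least possible.

For $k\ge1$ the bounds on the degree of generation of our modules are attained as well. If $w=2$, Corollary \ref{alt} shows that the alternating representation occurs for $n=3k$ and not for $n=3k-1$, so by Frobenius reciprocity it is not in the span of the images of the insertion maps. If $w\ge3$, take $n=2k$ and map to a strip of width at least $n$. There all filters vanish and wheels commute up to sign, so $\iota_s^x(z)$ becomes $x\cc z$. By Theorem \ref{basis}, a product of $k$ wheels of size $2$ is not a sum of classes of this form.
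\end{remark}

\begin{thebibliography}{PRW99}

\bibitem[Alp20]{Alpert}
H.~Alpert, \emph{Generalized representation stability for disks in a strip and no-$k$-equal spaces}, arXiv:2006.01240 (2020).

\bibitem[AKM21]{AKM}
H.~Alpert, M.~Kahle and R.~MacPherson, \emph{Configuration spaces of disks in an infinite strip}, J. Appl. Comput. Topol. \textbf{5} (2021), 357--390.

\bibitem[AM24]{AM}
H.~Alpert and F.~Manin, \emph{Configuration spaces of disks in a strip, twisted algebras, persistence, and other stories}, Geom. Topol. \textbf{28} (2024), 641--699.

\bibitem[BBK14]{BBK}
Y.~Baryshnikov, P.~Bubenik and M.~Kahle, \emph{Min-type Morse theory for configuration spaces of hard spheres}, Int. Math. Res. Not. (2014), no.~9, 2577--2592.

\bibitem[CEF15]{CEF}
T.~Church, J.~S. Ellenberg and B.~Farb, \emph{FI-modules and stability for representations of symmetric groups}, Duke Math. J. \textbf{164} (2015), 1833--1910.

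\bibitem[Coh76]{Cohen}
F.~R. Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. \textbf{533}, Springer, 1976.

\bibitem[EK90]{EK}
S.~Eliahou and M.~Kervaire, \emph{Minimal resolutions of some monomial ideals}, J. Algebra \textbf{129} (1990), 1--25.

\bibitem[Gol62]{Golod}
E.~S. Golod, \emph{On the homology of some local rings}, Soviet Math. Dokl. \textbf{3} (1962), 745--748.

\bibitem[LS86]{LS}
G.~I. Lehrer and L.~Solomon, \emph{On the action of the symmetric group on the cohomology of the complement of its reflecting hyperplanes}, J. Algebra \textbf{104} (1986), 410--424.

\bibitem[Mac95]{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[PRW99]{PRW}
I.~Peeva, V.~Reiner and V.~Welker, \emph{Cohomology of real diagonal subspace arrangements via resolutions}, Compositio Math. \textbf{117} (1999), 99--115.

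\bibitem[Ram17]{Ramos}
E.~Ramos, \emph{Generalized representation stability and FI$_d$-modules}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4647--4660.

\bibitem[Reu93]{Reu}
C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem[SW97]{SW}
S.~Sundaram and M.~Wachs, \emph{The homology representations of the $k$-equal partition lattice}, Trans. Amer. Math. Soc. \textbf{349} (1997), 935--954.

\bibitem[Waw22]{W1}
N.~Wawrykow, \emph{On the symmetric group action on rigid disks on a strip}, arXiv:2201.00718 (2022).

\bibitem[Waw26]{W2}
N.~Wawrykow, \emph{Representation stability for disks in a strip}, J. Topol. Anal. \textbf{18} (2026); arXiv:2301.04678.

\end{thebibliography}

\end{document}
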